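# Releasing the Ratchet: Dynamic Screening with Confidential Reports

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal contracts repeatedly with finitely many privately informed agents and can commit only to one-period mechanisms. We allow general mechanisms, whose outcomes she observes without seeing the agents' messages. We obtain a revelation principle for large populations. For patient players and every prior, her best equilibrium profit per agent converges to the value of a concave program in which agents report once and are sorted into three public tiers. We describe the optimal mechanisms and determine exactly when they beat both pooling and exclusion. The ratchet effect can also be overcome with a single agent. In that case the gain survives the patient limit if and only if pooling is strictly more profitable than exclusion.

*Keywords:* ratchet effect, limited commitment, revelation principle, noisy communication

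*JEL classification:* C73, D82, D86

## 1 Introduction

A supplier who admits that his costs are low invites a tougher contract next year. A buyer who cannot rule this out must pay for the admission at once, and so large a payment attracts high-cost suppliers, who collect it and leave. This ratchet effect appears to be nearly absolute in long relationships. With one agent and menus of contracts, Gerardi and Maestri (2020) show that only two outcomes survive as the players become patient. The principal pools the types when the agent is unlikely to be efficient, and otherwise excludes the inefficient type.

Ekmekci, Maestri and Wei (2025), henceforth EMW, find an escape when there is a continuum of agents. The principal keeps her promises because she wants further agents to come forward. EMW study *sequential revelation mechanisms*, in which efficient agents openly identify themselves over time, and they assume a low prior. They leave open whether this class is without loss, whether a revelation principle is available, and what happens at intermediate priors. They also argue that their construction unravels in any fixed finite population.

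We address these questions in a game with finitely many agents. In each period the principal may offer any finite mechanism that turns confidential messages into public contracts. She has no commitment across periods, and no mechanism remembers past messages.

Our first result is a revelation principle. For every prior and population size, the principal's profit per agent is bounded by the value of one concave program. When players are patient, equilibria of large finite populations approach this bound. Agents report their types once, and the principal is told only to which of three tiers each belongs: known to be inefficient, known to be efficient, or in a pool that she is just indifferent about screening by exclusion. The agents themselves carry the reports from one period to the next, in pieces that mean nothing individually.

Our second result describes the optimum. The pool drains over time, and the prospect of learning about its members keeps the principal honest. Agents known to be inefficient are underworked, and information rents end for everybody at a common finite date. At the priors that EMW consider, every sequential revelation mechanism is strictly suboptimal.

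Our third result shows that the one-agent benchmark itself depends on the restriction to observed choices. Whenever pooling is strictly better than exclusion, the principal can beat pooling with a *single* agent, by a margin that does not vanish with patience. The agent accepts a small risk of exposure in return for better odds of a large assignment. The principal honors that assignment because she expects to repeat the exchange on a smaller scale. At all other priors, one agent yields no gain in the limit. Our last result gives the exact range of priors at which a large population yields a gain, and this range is strictly wider.

**Related Literature.** The ratchet effect was formalized by Freixas, Guesnerie and Tirole (1985) and Laffont and Tirole (1988). We take the economic environment from Gerardi and Maestri (2020) and EMW. From EMW we also take the frontloading of rents and the use of future information to enforce past promises. Our upper bound for one agent adapts Gerardi and Maestri's induction on beliefs. Levin (2002) and Golosov and Iovino (2021) also pool a principal's credibility constraints across agents.

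Our mechanisms are those of Bester and Strausz (2007) and Doval and Skreta (2022), extended to several agents. The revelation principle of Doval and Skreta concerns one agent, and Bester and Strausz (2000) identify difficulties with more than one. General mechanisms need not help: with two types, posted prices remain optimal for a durable good (Doval and Skreta, 2024). Breig (2022) shows that random delivery can raise profits in repeated sales.

Brzustowski, Georgiadis-Harris and Szentes (2023) and Lomys and Yamashita (2022) overturn the Coase conjecture with contracts or mediators that store reports. Our one-agent construction stores nothing. Our many-agent construction creates storage inside the game. It uses secret sharing (Shamir, 1979) and majority checks of the kind used to replace mediators (Forges, 1990; Gerardi, 2004). We also draw on randomized response (Warner, 1965), belief splitting (Kamenica and Gentzkow, 2011), and disclosure as a reward (Ely and Szydlowski, 2020).

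## 2 Model

### 2.1 Players, Types, and Payoffs

A principal (she) faces $N\ge1$ agents (he) in periods $t=0,1,\dots$. Everyone has discount factor $\delta$, and payoffs are normalized by $1-\delta$. Types are private, permanent and independent. An agent is efficient ($L$) with probability $\alpha\in(0,1)$ and inefficient ($H$) otherwise.

A contract $(q,x)\in[0,\bar q]\times\mathbb R$ gives the principal $v(q)-x$ and type $\theta$ the payoff $x-C_\theta(q)$. The functions $v,C_L,C_H$ are twice continuously differentiable on $[0,\bar q]$, strictly increasing, and zero at zero. The function $v$ is strictly concave, costs are convex, and $\Delta C:=C_H-C_L$ has a positive derivative.

The surplus $\pi_\theta:=v-C_\theta$ attains its maximum $\pi_\theta^*$ at $q_\theta^*$, where $0<q_H^*<q_L^*<\bar q$. Write
$$d_\theta^*:=\Delta C(q_\theta^*),\qquad \bar d:=\Delta C(\bar q),\qquad \hat p:=\pi_H^*/\pi_L^*,\qquad V(p):=\max\{\pi_H^*,\,p\pi_L^*\}.$$

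The *pooling contract* is $(q_H^*,C_H(q_H^*))$. The *exclusion contract* is $(q_L^*,C_L(q_L^*))$, which only $L$ accepts. For an agent who is efficient with probability $p$, the *fallback* is to offer the pooling contract forever if $p<\hat p$ and the exclusion contract forever otherwise. It earns $V(p)$.

### 2.2 The Contracting Environment

Each period has three steps.

1. The principal publicly offers a *mechanism*. It gives each remaining agent a finite message set and maps every profile of messages and exits into a finite lottery over public outputs. An output includes a contract for each agent who stays.
2. Each agent privately sees a payoff-irrelevant sunspot, uniform on $[0,1]$ and independent of everything else. The agents then simultaneously send confidential messages or quit. Quitting is permanent and yields zero.
3. The output is drawn and its contracts are enforced. The output, the exits and the sunspots become public. The messages are not stored.

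Before period 0 there is a *hiring round* without production, payments or exits. The agents send confidential messages to a finite device, which returns a public output and private signals and then disappears. The choice of this device is part of the design.

An *equilibrium* is a perfect Bayesian equilibrium in which absolute payments have finite expected present value. Let $\Pi^N$ be the supremum of the principal's profit per agent over all hiring devices and equilibria.

### 2.3 Implementable Allocations and the Principal's Problem

**Self-enforcing schemes.** A *scheme* describes play as long as the principal has not deviated. It specifies her mechanisms, the agents' strategies, and a public *label* $p_i\in[0,\hat p]\cup\{1\}$ for each remaining agent. It is *self-enforcing* if the following hold at the start of every period.

- **(S1)** Labels obey Bayes' rule where it applies. Whatever a player privately knows, that player regards the other agents' types as independent, with the labels as the probabilities of $L$.
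- **(S2)** The agents' strategies are optimal if the principal follows the scheme.
- **(S3)** Her continuation profit is at least $\sum_iV(p_i)$, summed over the remaining agents.

At a private history to which the others assign probability zero, such as one that follows a misreport, an agent simply plays a best reply.

**Lemma 1.** *There is $\bar\delta\in(1/2,1)$, independent of $\alpha$ and $N$, such that for $\delta\ge\bar\delta$ every self-enforcing scheme is played in an equilibrium.*

The proof, in Appendix B, holds the principal to $\sum_iV(p_i)$ whatever mechanism she deviates to. We assume $\delta\ge\bar\delta$ from now on.

The lemma gives an equilibrium with profit $V(\alpha)$ per agent. For $\alpha\le\hat p$, play the fallback. For $\alpha>\hat p$, first let the hiring device split the prior into the labels $\hat p$ and $1$. Both types earn zero under either label, so they are willing to report truthfully.

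**Three-tier plans.** Measure an agent's *workload* by $d=\Delta C(q)$. This is the rent that $L$ earns when he is paid the high cost. Let
$$F(d):=\max\{\mathbb E\,\pi_H(q):\ \mathbb E\,\Delta C(q)=d\},\qquad d\in[0,\bar d],$$
where the maximum is over lotteries on quantities. Two-point lotteries suffice. The function $F$ is continuous and concave, with unique maximizer $d_H^*$ and $F'(d_H^*)=0$. The surplus from type $L$ is $F(d)+d$, with unique maximizer $d_L^*$.

A *plan* specifies the masses $h_t,m_t,l_t\ge0$ of agents who work in period $t$ and are then believed efficient with probability $0$, $\hat p$ and $1$. We call these groups the $H$-tier, the pool and the $L$-tier. The plan also specifies their workloads $d_t^H,d_t^P,d_t^L\in[0,\bar d]$.

We require $l_t=\alpha-\hat pm_t$, so that no efficient agent leaves. The mass of inefficient agents at work is $a_t:=h_t+(1-\hat p)m_t$. Both $m_t$ and $a_t$ must be nonincreasing, and $a_0\le1-\alpha$. Define
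$$S_t:=h_tF(d_t^H)+m_t[F(d_t^P)+\hat pd_t^P]+l_t[F(d_t^L)+d_t^L],$$
$$r_t:=h_td_t^H+(1-\hat p)m_td_t^P,\qquad c_t:=\frac{\hat pm_td_t^P+l_td_t^L}{\alpha},$$
$$R:=\frac{1-\delta}{1-\alpha}\sum_{t\ge0}\delta^tr_t,\qquad B_t:=\delta^{-t}\Big[R-(1-\delta)\sum_{s<t}\delta^sc_s\Big]^+.$$

Here $S_t$ is total surplus, and $R$ is the rent that $L$ could obtain by imitating $H$. The average workload $c_t$ of type $L$ limits how fast this rent can be paid without inviting $H$ to take the money and run. The debt $B_t$ is what remains when the rent is paid at that speed. The principal's continuation profit is
$$\Pi_t:=(1-\delta)\sum_{s\ge t}\delta^{s-t}S_s-\alpha B_t.$$

**The principal's problem.** Reneging after period $t$ earns $(h_t+m_t)\pi_H^*+l_t\pi_L^*=\alpha\pi_L^*+h_t\pi_H^*$. We therefore consider
$$\Pi^*:=\max\ \Pi_0\quad\text{subject to}\quad \Pi_{t+1}\ge\alpha\pi_L^*+h_t\pi_H^*\ \text{ for all }t\ge0.\tag{NR}$$

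**Theorem 1 (Revelation Principle).** *For every $\alpha\in(0,1)$ an optimal plan exists. Moreover, $\Pi^N\le\Pi^*$ for every $N$, and $\Pi^N\to\Pi^*$ as $N\to\infty$.*

Three beliefs suffice because $V$ is linear on each side of $\hat p$. Splitting a belief to the endpoints of its linear piece gives the principal more information without making reneging more attractive. A single report suffices because two small committees can each hold one piece of the record. Each period's mechanism combines the pieces and publishes only the current tiers. If the principal deviates, the agents stop supplying the pieces, and the undisclosed information is lost to her.

## 3 Properties of Optimal Mechanisms

Suppose that the optimum improves on both pooling and exclusion. Section 4 determines when this is so.

**Theorem 2.** *If $\Pi^*>V(\alpha)$, every optimal plan has the following properties.*

1. *Rents end at a finite date: $B_t=0$ for all large $t$.*
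2. *In every nonempty tier, workloads satisfy $d_t^H<d_H^*$ and $d_t^L\ge d_L^*$, with $d_t^L=d_L^*$ once $B_t=0$. If $\alpha<\hat p$, they also satisfy $d_t^P>d_H^*$.*
3. *The pool is nonempty as long as any inefficient agent works, and $m_t\to0$.*

An efficient agent who lies may land in the $H$-tier, so a low workload there weakens his incentive to lie. At low priors he is more likely to be in the pool if he tells the truth. A high workload in the pool then rewards him without identifying him. The principal would like to undo these distortions, and the pool is what she loses by doing so. It must therefore outlast any finite date while inefficient agents remain.

A sequential revelation mechanism gives one contract to everybody who has not come forward. It cannot distort in both directions among these agents.

**Corollary 1.** *Let $\alpha<\hat p$. Every implementable sequential revelation mechanism of EMW, including the optimal one, earns strictly less than $\Pi^*$. It therefore earns less than some equilibrium of every sufficiently large finite population.*

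## 4 When Can the Ratchet Effect Be Overcome?

### 4.1 An Intuitive Derivation

Consider one agent and a prior below $\hat p$. Replace pooling by a lottery between a workload slightly above $d_H^*$ and one slightly below it, with deviations of size $\eta$. The agent is paid the high cost, and the chosen workload is kept for a long stretch of time.

A report of $L$ tilts the lottery toward the high workload by $\varepsilon$. This is worth an amount of order $\varepsilon\eta$ to the efficient type. In return he will accept a probability of the same order of being publicly exposed and losing all his rent. The principal gains an amount of order $\varepsilon\eta$ from exposure. Her loss from the distortion is only of order $\eta^2$, because $q_H^*$ maximizes $\pi_H$.

She must still be willing to maintain the distortion. For this, repeat the exchange afterward with $\varepsilon/2$ and $\eta/2$, and so on. When $\eta/\varepsilon$ is small, each round's gain covers the previous round's loss. There is no last round from which to unravel. The tilts are summable, so the belief about an unexposed agent never passes $\hat p$.

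### 4.2 The Formal Results

**Theorem 3 (One Agent).**

1. *If $\alpha<\hat p$, there is $\gamma>0$, independent of $\delta\ge\bar\delta$ and of $N\ge1$, such that some equilibrium earns at least $\pi_H^*+\gamma$ per agent. It makes no use of the hiring round and gives both types their pooling payoffs.*
2. *If $\alpha\ge\hat p$, then $\Pi^1\to\alpha\pi_L^*$ as $\delta\to1$.*

For large populations the condition involves a scalar recursion. Define
$$G(k):=\max_q\,[\pi_H(q)-k\Delta C(q)],\qquad P(k):=\frac{G\big((1-\hat p)k-\hat p\big)-\pi_H^*}{1-\hat p},$$
$$\rho(k):=\delta+(1-\delta)\frac{G(k)-P(k)}{\pi_H^*}.$$
When rent has shadow cost $k$, an inefficient agent adds virtual surplus $G(k)$ in the $H$-tier and $P(k)$ in the pool, both relative to exclusion. Let
$$k_0:=\frac{\alpha}{1-\alpha},\qquad k_{t+1}:=\frac{\delta k_t}{\rho(k_t)},\qquad \Phi(\alpha):=\sum_{t\ge0}P(k_t)\prod_{s<t}\rho(k_s).$$

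**Theorem 4 (Many Agents).** *The series $\Phi(\alpha)$ converges, and $\Pi^*>V(\alpha)$ if and only if $\Phi(\alpha)>0$. The priors that satisfy this condition form an interval $(0,\alpha^*)$, where*
$$\hat p<\frac{\pi_H^*}{\pi_L(q_H^*)}\le\alpha^*<1.$$
*For $\alpha\ge\alpha^*$, immediate exclusion is optimal for every $N$.*

### 4.3 Economic Implications

Confidentiality and size play different roles. Below $\hat p$, confidentiality alone produces a Pareto improvement over pooling, however small the cost difference between the types.

Size matters from $\hat p$ upward, where the principal is tempted to exclude. For $\hat p\le\alpha<\pi_H^*/\pi_L(q_H^*)$, one agent yields no gain in the patient limit. For a large population, Appendix A.4 shows that
$$\liminf_{\delta\to1}\ (\Pi^*-\alpha\pi_L^*)\ \ge\ \frac{[(1-\alpha)\pi_H^*-\alpha d_H^*]^2}{4(1-\alpha)\pi_H^*}>0.\tag{1}$$
A large organization can keep a record that its own manager cannot read, and it can use gains from some relationships to secure promises in others.

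## 5 Discussion

### 5.1 The Role of the Hiring Round and the Sunspots

The upper bound in Theorem 1 does not depend on either feature. The sunspots are used only after a deviation by the principal, and only when several agents remain. Part 1 of Theorem 3 with $N=1$ needs neither feature.

For $\alpha\le\hat p$, period 0 can replace the hiring round. Everyone receives the pooling contract and includes a random key in his message. The output lists each private signal added to its recipient's key in a finite cyclic group. The resulting scheme is self-enforcing and earns nearly $(1-\delta)\pi_H^*+\delta\Pi^*$ for large $N$.

For $\alpha>\hat p$ we do rely on the hiring round. It moves beliefs out of $(\hat p,1)$, where we do not construct continuation equilibria.

### 5.2 The Role of Lotteries

As in Doval and Skreta (2022), an agent who enters a mechanism is bound by its outcome for that period. Lemma 1 uses this timing.

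The construction for Theorem 1 also uses risk neutrality. Once the debt is repaid, pool members receive only the low cost, and those who reported $H$ are compensated by occasional large bonuses. The scheme in Theorem 3 has no such payments, and a truthful agent never makes a loss in it.

Our results do not contradict the pooling conclusions of Gerardi and Maestri or of EMW, in whose games the principal observes each agent's choice.

## 6 Concluding Remarks

How much the ratchet effect costs depends on what the principal observes. When reports are confidential, a single relationship can support profitable screening, and the best that a large organization can do is described by a three-tier program.

Our revelation principle concerns the principal's optimal profit with two types, and it becomes exact as the population grows. We have not determined the optimal profit for a given small population at low priors, or the canonical tiers for richer type spaces.

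## A Proofs

### A.1 Proof of Theorem 1

The set of plans is compact in the product topology, and each $\Pi_t$ is continuous. Immediate exclusion satisfies (NR). Hence an optimal plan exists.

We take mixtures of plans in the variables $(h_t,m_t,h_td_t^H,m_td_t^P,l_td_t^L)$. In these variables $R$ and $c_t$ are linear and $S_t$ is concave, so each $\Pi_t$ is concave.

The *reserve plan* has $h_t=0$, $m_t=\mu$, $d_t^P=d_H^*$ and $d_t^L=d_L^*$. For small $\mu>0$ we have $R<(1-\delta)c_0$, so $B_t=0$ for $t\ge1$. It then satisfies (NR) with slack $\mu\hat pd_H^*$ at every date.

Since $S_t-\alpha c_t\le\pi_H^*$, every plan satisfies
$$\Pi_0>\pi_H^*\quad\Longrightarrow\quad R<(1-\delta)\sum_{t\ge0}\delta^tc_t.\tag{2}$$

**Step 1: The upper bound.** Fix a hiring device and an equilibrium, and select an agent uniformly at random. Let $p_t$ be the principal's belief about him at the end of period $t$. Let $I_t$ indicate that he works in that period, and set $q_t=0$ otherwise. Define
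$$w^H(p):=(1-p/\hat p)^+,\qquad w^L(p):=\frac{(p-\hat p)^+}{1-\hat p},\qquad w^P:=1-w^H-w^L.$$
These weights are nonnegative and $w^P$ is concave. They satisfy
$$\hat pw^P(p)+w^L(p)=p,\qquad V(p)=p\pi_L^*+\pi_H^*w^H(p).$$

Give tier $j\in\{H,P,L\}$ the mass $\mathbb E[I_tw^j(p_t)]$, and let its workload be the correspondingly weighted mean of $\Delta C(q_t)$. Let $n_t$ be the probability that the agent is efficient and has quit by period $t$. Add this mass to the $L$-tier, counting it at workload $d_L^*$.

The result is a plan. Indeed, $a_t$ is the probability that the agent is inefficient and still works. The mass $m_t$ is nonincreasing because $I_t$ is nonincreasing, $p_t$ is a martingale and $w^P$ is concave. By construction,
$$R=(1-\delta)\sum_t\delta^t\,\mathbb E[\Delta C(q_t)\mid H],\qquad c_t\ge\mathbb E[\Delta C(q_t)\mid L].$$
By the definition of $F$, the surplus $S_t$ is at least the expected equilibrium surplus plus $n_t\pi_L^*$.

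Let $U_{\theta,t}\ge0$ be the expected continuation payoff of type $\theta$ at the start of period $t$. Type $L$ can copy the whole strategy of $H$, including the hiring round. Type $H$ can copy $L$ and quit in period $t$. Since types are independent, these deviations give
$$U_{L,0}\ge U_{H,0}+R,\qquad U_{H,0}\ge U_{L,0}-\delta^tU_{L,t}-(1-\delta)\sum_{s<t}\delta^sc_s.$$
Thus $U_{L,t}\ge B_t$. As $n_t$ is nondecreasing, $\Pi_t$ is at least the expected equilibrium continuation profit plus $n_t\pi_L^*$.

After period $t$, the principal can offer each remaining agent his fallback contract forever, with a small premium. An agent who earns a strictly positive current payoff stays, since he can quit later. Her expected continuation profit per agent is therefore at least
$$\mathbb E[I_tV(p_t)]=(\alpha-n_t)\pi_L^*+h_t\pi_H^*.$$
So the plan satisfies (NR), and $\Pi_0$ is at least her equilibrium profit per agent. This proves $\Pi^N\le\Pi^*$.

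**Step 2: Preparing the plan.** Since $\Pi^N\ge V(\alpha)$, we may assume $\Pi^*>V(\alpha)$. Mix an optimal plan with a small weight on the reserve plan. Then replace $R$ by $R+\zeta$ in the definition of $B_t$, for a small $\zeta>0$.

By (2), this changes only finitely many $B_t$, each by little. We can therefore keep $\Pi_0$ arbitrarily close to $\Pi^*$ and find $\sigma>0$ such that $\Pi_0\ge V(\alpha)+2\sigma$ and (NR) has slack at least $2\sigma$ at every date.

Let $\beta_t$ equal $1$ until $(1-\delta)\sum_t\delta^t\beta_tc_t$ reaches $R+\zeta$, with at most one fractional term, and $0$ afterward. Choose $T$ such that $\beta_t=0$ for $t\ge T$ and $\delta^T\bar d<\zeta/2$. Choose $\xi\in(0,1)$ with $\xi T\pi_L^*<\sigma$. Set $\xi_t=\xi$ for $t<T-1$ and $\xi_{T-1}=1$. None of these choices depends on $N$.

**Step 3: The scheme.** Six agents are *custodians*, forming two committees of three. The others are *workers*.

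In the hiring round, each agent reports his type and the device draws an independent uniform $z\in[0,1]$ for him. A worker's tier in each period $t<T$ is determined as follows.

- After report $L$, he is in the pool if $\alpha z\le\hat pm_t$, and in the $L$-tier otherwise.
- After report $H$, he is in the pool if $(1-\alpha)z\le(1-\hat p)m_t$. He is due to leave if $(1-\alpha)z>a_t$, and is in the $H$-tier otherwise.

If $\alpha\le\hat p$, the device publishes nothing and all labels are $\alpha$. If $\alpha>\hat p$, it publishes label $1$ for agents who reported $L$ and have $\alpha z>\hat p(1-\alpha)/(1-\hat p)$, and label $\hat p$ for all others. Only finitely many intervals of $z$ matter, so the device is finite.

Each worker privately learns his own sequence of tiers. The *record*, which lists the workers' reports and tier sequences, is encoded as an element $y$ of a finite cyclic group. The device draws a uniform group element $y'$. It tells $y'$ to the first committee and $y-y'$ to the second.

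In period $t<T$, workers who are due to leave quit, and the others send their current tiers. Custodians send their shares and receive the contract $(0,0)$. The mechanism recovers $y$ by majority within each committee. It then does the following for each remaining worker, independently.

- It publishes his recorded tier $j$ and draws $q$ from the lottery that attains $F(d_t^j)$.
- It pays him $C_L(q)+\beta_t\Delta C(q)$.
- With probability $\xi_t$ it publishes his original report. If that report is $H$, it also pays a bonus of $(1-\beta_t)\Delta C(q)/\xi_t$.

A worker who stays when due to leave receives $(0,-2\bar d/(1-\delta))$ and label $0$. If some committee has no two matching shares, which requires two deviators, the mechanism assigns $(0,0)$ to everyone and publishes the tiers that the workers sent.

A worker's label is $0$, $\hat p$ or $1$ according to his tier, unless his report has been published, in which case it matches the report. Custodians keep their initial labels.

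Play switches to the fallback for all agents in period $T$, and after any public event of probability zero caused by agents. It also switches at any earlier history at which continuing would give the principal less than $\sum_iV(p_i)$. This last rule is defined by backward induction from $T$.

Condition (S3) holds by the switching rule. Condition (S1) holds because reports and draws are independent across agents, and each share alone is independent of the types, the record and the public outputs.

**Step 4: Early switching is unlikely.** Consider the process without early switching. For $t<T$, let $Z_{it}$ be the principal's conditional continuation profit from worker $i$ minus $V$ of his label, with $Z_{it}=0$ if he has left. These variables are bounded, independent and identically distributed across workers.

Expected surplus per worker is $S_s$ in each period $s<T$. From period $T$ it is the first-best surplus from those who remain, which is at least $S_s$. Expected continuation rents are $0$ for $H$ and $B_t$ for $L$. So expected continuation profit per worker is at least $\Pi_t$.

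The expectation of the subtracted term is $V(\alpha)$ at $t=0$. For $1\le t<T$ it is at most $\alpha\pi_L^*+h_{t-1}\pi_H^*+\xi T\pi_L^*$. Hence $\mathbb EZ_{it}\ge\sigma$.

The option to switch later only raises the value of continuing. An early switch at $t$ therefore requires $\sum_iZ_{it}<6\pi_L^*$, where the constant allows for the custodians. By the law of large numbers, the probability that this happens for some $t<T$ tends to zero as $N\to\infty$. The same holds conditional on either report by any one worker. The principal's profit per agent is at least $\Pi_0-o(1)$.

**Step 5: The agents' incentives.** A single custodian cannot alter the recovered record. His hiring report does not affect his payoff, and staying gives him at least zero.

A truthful worker of type $H$ expects zero in every period. If he reports $L$, he earns at most zero in every period. No worker gains by staying when due to leave, because the penalty exceeds any continuation rent.

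A truthful worker of type $L$ earns a nonnegative payoff in each period, and at least $R+\zeta-o(1)$ in total. If he reports $H$, his expected payoff in each period before the switch equals his workload. His total payoff is then at most $R+\delta^T\bar d+o(1)$, which is smaller for large $N$.

Thus (S2) holds for large $N$, and Lemma 1 completes the proof. ∎

### A.2 Proofs of Theorem 2 and Corollary 1

**Part 1** follows from (2).

**Part 2.** At an optimum, no perturbation can raise $\Pi_0$ by an amount of order $\varepsilon$ while violating (NR) by only $o(\varepsilon)$, uniformly in $t$. Otherwise, mixing in the reserve plan with weight $o(\varepsilon)$ would restore (NR) and preserve the gain.

If $h_t>0$ and $d_t^H\ge d_H^*$, lower $d_t^H$ by $\varepsilon$. Then $R$ falls at first order, $S_t$ falls by at most $o(\varepsilon)$, and no $B_s$ rises. This is a forbidden perturbation.

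If $l_t>0$ and $d_t^L<d_L^*$, raising $d_t^L$ to $d_L^*$ increases both $S_t$ and $c_t$. If $B_t=0$, setting $d_t^L=d_L^*$ maximizes surplus and affects no $B_s$.

Finally, let $\alpha<\hat p$, $m_t>0$ and $d_t^P\le d_H^*$. Raise $d_t^P$ by $\varepsilon$. For $s\le t$, the profit $\Pi_s$ rises by at least
$$(1-\delta)\delta^{t-s}m_t\Big[\hat p-\frac{\alpha(1-\hat p)}{1-\alpha}\Big]\varepsilon-o(\varepsilon)>0.$$
For $s>t$, the debt $B_s$ weakly falls, because $(1-\hat p)/(1-\alpha)<\hat p/\alpha$. This contradicts optimality.

**Part 3.** Suppose $m_t=0<h_t$. For $s>t$ we have $h_s\le h_t$ and $S_s\le\alpha\pi_L^*+h_sF(d_s^H)$. Then (NR) forces $h_{t+1}=h_t$ and $d_{t+1}^H=d_H^*$, contrary to Part 2.

Now suppose $m_t\downarrow m>0$. To *release* part of a pool with workload $d$, move its inefficient members to the $H$-tier at workload $\min\{d,d_H^*\}$ and its efficient members to the $L$-tier at workload $\max\{d,d_L^*\}$. Workloads are then averaged within each tier.

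A release does not raise $r_t$ or lower $c_t$. It strictly raises surplus for every $d$. By compactness and the concavity of $F$, the gain is at least some $g>0$ per unit released.

Choose $\lambda\in(\delta,1)$ and $\varepsilon\in(0,m)$ such that
$$(1-\delta)g\ge\pi_H^*(1-\delta/\lambda),\qquad \pi_H^*\varepsilon\le gm.$$
Fix a large $T$. In each period $t<T$, reduce the pool by releasing the mass $\varepsilon_t:=\varepsilon\lambda^{T-t}$. From period $T$ on, empty the pool, retain the mass $a_{T-1}$ of inefficient agents, and use first-best workloads. This defines a plan, and the constraints on $\Pi_t$ for $t>T$ hold with equality.

Let $A_t$ be the increase in continuation surplus. Then $A_T\ge gm\ge\pi_H^*\varepsilon_T$, and $A_t\ge(1-\delta)g\varepsilon_t+\delta A_{t+1}$ for $t<T$. Backward induction gives $A_t\ge\pi_H^*\varepsilon_t$ for all $t\le T$.

For $1\le t\le T$, the lower bound that (NR) places on $\Pi_t$ rises by at most $\pi_H^*\lambda\varepsilon_t$. This leaves a margin of at least $\pi_H^*(1-\lambda)\varepsilon\lambda^T$ at every date $t\le T$, including date 0.

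Meanwhile $R$ rises by at most $\delta^T\bar d$. By (2), for large $T$ only a fixed finite set of debts $B_t$ can rise, each by $O(\delta^T)=o(\lambda^T)$. The new plan therefore satisfies (NR) and is strictly more profitable, a contradiction. ∎

**Proof of Corollary 1.** Theorems 1 and 3 give $\Pi^*>V(\alpha)$. An allocation that is implementable in the sense of EMW satisfies their incentive, participation and non-reneging constraints. These imply the two imitation inequalities, the nonnegative continuation payoffs and the reneging bound used in Step 1 of Appendix A.1. That step therefore turns the allocation into a feasible plan with at least the same profit.

All unrevealed agents share one contract and one belief below $\hat p$. So this plan has $h_0>0$, and either $m_0=0$ or $d_0^H=d_0^P$. By Theorem 2 it is not optimal. ∎

### A.3 Proof of Theorem 3

The following claim does not rely on Lemma 1. It is also used in the proof of that lemma.

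**Claim 1.** *For each $\alpha\in(0,\hat p)$ there is $\gamma>0$ with the following property. For every $\delta\ge1/2$, some self-enforcing scheme for one agent starts from label $\alpha$ and gives $H$ zero, $L$ the payoff $d_H^*$, and the principal at least $\pi_H^*+\gamma$.*

*Proof.* For small $|\eta|$, define $q(\eta)$ by $\Delta C(q(\eta))=(1+\eta)d_H^*$. Since $\pi_H'(q_H^*)=0$, there is $K>0$ with $\pi_H(q(\eta))\ge\pi_H^*-K\eta^2$.

Choose $n$ with $b:=\delta^n\in[1/3,2/3]$, and divide time into rounds $j=0,1,\dots$ of $n$ periods. Let
$$\kappa:=\min\Big\{1,\frac{\alpha(\pi_L^*-\pi_H^*)}{156K}\Big\},\qquad\varepsilon_j:=2^{-j}\varepsilon_0,\qquad\eta_j:=\kappa\varepsilon_j.$$
Here $\varepsilon_0\in(0,1/8]$ is small enough that the bound on $\pi_H(q(\eta))$ holds for $|\eta|\le\varepsilon_0$ and
$$\frac{\alpha}{1-\alpha}\exp(2\varepsilon_0)\le\frac{\hat p}{1-\hat p}.$$
Define $e_j$ by
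$$(1-e_j)\,[1+(1-b)\varepsilon_j\eta_j]=1.\tag{3}$$
Then $\varepsilon_j\eta_j/6\le e_j\le\varepsilon_j\eta_j$.

At the start of round $j$, the agent reports his type. The output is drawn as follows.

| Report | high | low | exposed |
|---|---|---|---|
| $H$ | $1/2$ | $1/2$ | $0$ |
| $L$ | $(1-e_j)(1+\varepsilon_j)/2$ | $(1-e_j)(1-\varepsilon_j)/2$ | $e_j$ |

After "high" or "low," he produces $q(\eta_j)$ or $q(-\eta_j)$ throughout the round and is paid the high cost. After "exposed," he receives the exclusion contract forever.

*The agent.* Type $H$ earns zero by telling the truth and can never earn more. Give $L$ the continuation payoff $d_H^*$ at the start of the next round. Reporting $H$ then yields $d_H^*$, and by (3) so does reporting $L$. Payoffs are bounded and his current payoffs are nonnegative, so truthful reporting and staying are optimal.

*Beliefs.* Absent exposure, round $j$ multiplies the odds of $L$ by $(1-e_j)(1\pm\varepsilon_j)$. Every cumulative product lies between $1-4\varepsilon_0\ge1/2$ and $\exp(2\varepsilon_0)$. The label therefore stays in $[\alpha/2,\hat p]$, where $V=\pi_H^*$.

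*The principal.* From round $j$ on, her flow profit is at least $\pi_H^*-K\eta_j^2$. Exposure in that round has probability at least $\alpha e_j/2$ and yields $\pi_L^*$ forever. At the start of the round, her continuation profit thus exceeds $\pi_H^*$ by at least
$$\frac{\alpha}{12}(\pi_L^*-\pi_H^*)\varepsilon_j\eta_j-K\eta_j^2\ \ge\ 12K\eta_j^2.$$
Later in the round, the excess is at least $-K\eta_j^2+12bK\eta_{j+1}^2\ge0$. After exposure she earns $V(1)$. So (S3) holds, and we may take $\gamma=12K\eta_0^2$. ∎

**Part 1.** Run this scheme independently with each agent and apply Lemma 1.

**Part 2.** Fix a hiring device and an equilibrium with $N=1$. Consider an on-path public history at which the agent remains, or the start of the game. Let $p$ be the belief, $\Pi$ the continuation profit, and $X$ the continuation surplus minus $p\pi_L^*$. Let $D\in[0,\bar d]$ be the best continuation payoff of $L$ minus that of $H$. After an exit, $D$ and workloads are zero.

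Put $K_0:=\sup_{q>0}\pi_H(q)/\Delta C(q)<\infty$. The principal can guarantee $p\pi_L^*$, type $H$ can quit, and $L$ can imitate $H$. Hence
$$0\le\Pi-p\pi_L^*\le X-pD,\qquad X\le K_0(1-p)D.\tag{4}$$
For $p>\bar p:=K_0/(1+K_0)$, this gives $D=0$ and $\Pi=p\pi_L^*$.

Now let $p\in[\hat p,\bar p]$ and $0<\varepsilon\le(1-\bar p)/2$. Count time from the given history. Let $p_t$ be the belief at the end of period $t$, let $d_t=\Delta C(q_t)$, and let $D_{t+1}$ be the value of $D$ at the start of the next period. Let $\tau$ be the first period with $p_\tau>p+\varepsilon$. Define a measure $\nu$ on $[0,p+\varepsilon]$ and a number $Z$ by
$$\nu(A):=\mathbb E\sum_{t<\tau}(1-\delta)\delta^td_t\mathbf 1\{p_t\in A\},\qquad Z:=\mathbb E\,\delta^\tau[(1-\delta)d_\tau+\delta D_{\tau+1}],$$
where the last integrand is zero if $\tau=\infty$.

Type $L$ can imitate $H$. Type $H$ can imitate $L$ through period $\tau$ and play optimally afterward. By Bayes' rule, these deviations give
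$$(1-p)D\ge\int(1-y)\,d\nu(y),\qquad pD\le\int y\,d\nu(y)+Z.\tag{5}$$
Since $y\le p+\varepsilon$, they imply that the total mass of $\nu$ is $D+O(\varepsilon D+Z)$. They also imply $\int(p-y)\,d\nu\le Z$, and hence $\int|y-p|\,d\nu=O(\varepsilon D+Z)$. The constants depend only on $\hat p$ and $\bar p$.

Set $c:=\pi_L^*/\bar d$ and $\psi(y):=K_0(1-y/\hat p)^+-c(y-\hat p)^+$. For all $q$ and $y$,
$$\pi_H(q)-y\pi_L^*\le\psi(y)\Delta C(q).$$
Indeed, the left side is at most $(1-y/\hat p)\pi_H(q)$ for $y\le\hat p$, and at most $-(y-\hat p)\pi_L^*$ for $y\ge\hat p$.

Period $t$ contributes $\pi_H(q_t)+p_td_t-p_t\pi_L^*$ to $X$. This is at most $[\psi(p_t)+p_t]d_t$, and also at most $K_0d_t$. Use the first bound before $\tau$, the second at $\tau$, and (4) afterward. We obtain
$$X\le\int[\psi(y)+y]\,d\nu(y)+K_0Z.$$
As $\psi$ is Lipschitz, (4) and the estimates on $\nu$ yield
$$0\le\Pi-p\pi_L^*\le-c(p-\hat p)D+K_1(\varepsilon D+Z),\tag{6}$$
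where $K_1$ depends only on the payoff functions.

Let $\phi(y)$ be the essential supremum of $D$ over on-path histories with belief at least $y$, or zero if there are none. Then $Z\le(1-\delta)\bar d+\phi(p+\varepsilon)$.

Fix $\eta>0$ and choose $\varepsilon$ with $K_1\varepsilon\le c\eta/2$. For $y\ge\hat p+\eta$, inequality (6) gives
$$\phi(y)\le\frac{2K_1}{c\eta}\big[(1-\delta)\bar d+\phi(y+\varepsilon)\big].$$
Since $\phi$ vanishes above $\bar p$, finitely many iterations give $\phi(\hat p+\eta)\le K_\eta(1-\delta)$. The constant $K_\eta$ does not depend on $\delta$ or on the equilibrium.

Finally, apply (6) at the start of the game, with $p=\alpha\in[\hat p,\bar p]$ and any small $\varepsilon$. It gives
$$\Pi-\alpha\pi_L^*\le K_1\big[\varepsilon\bar d+(1-\delta)(\bar d+K_\varepsilon)\big].$$
Let $\delta\to1$ and then $\varepsilon\to0$. ∎

### A.4 Proof of Theorem 4

We have $G(-1)=\pi_L^*$, and for $k\ge0$ the problems defining $G(k)$ and $G(-1)$ have no common maximizer. Hence
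$$G\big((1-\hat p)k-\hat p\big)<(1-\hat p)G(k)+\pi_H^*,$$
which says that $P(k)<G(k)$. So $\rho>\delta$ uniformly on $[0,k_0]$, and $k_t\downarrow0$. Because $P(0)>0$, we have $\rho(0)<1$, and $\Phi$ converges.

Also, $P(k)\ge0$ exactly when $k\le\hat p/(1-\hat p)$. Thus $P(k_t)$ is negative before some date $t^*$ and nonnegative from then on. In particular, $\Phi(\alpha)>0$ for $\alpha\le\hat p$. For $\alpha<\hat p$, Theorems 1 and 3 give $\Pi^*>V(\alpha)$. It remains to prove the equivalence for $\alpha\ge\hat p$.

For any plan, let
$$\tilde S_t:=h_tF(d_t^H)+m_t[F(d_t^P)+\hat pd_t^P-\pi_H^*].$$
Then $S_t\le\alpha\pi_L^*+\tilde S_t$, with equality if $d_t^L=d_L^*$. Let $X_t$ and $Y_t$ be the normalized discounted sums of $\tilde S_s$ and $r_s$ from date $t$, and put $J_t:=X_t-k_tY_t$. Every feasible plan satisfies
$$\Pi_0\le\alpha\pi_L^*+J_0,\qquad X_{t+1}\ge\pi_H^*h_t.\tag{7}$$

**Necessity.** By the definitions of $G$ and $P$,
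$$\tilde S_t-k_tr_t\le a_tP(k_t)+h_t[G(k_t)-P(k_t)].$$
Combining this with (7) and the recursion for $k_t$ gives
$$J_t\le(1-\delta)a_tP(k_t)+\rho(k_t)J_{t+1}.\tag{8}$$
Since $a_t$ is nonincreasing, $a_tP(k_t)\le a_{t^*}P(k_t)$ for all $t$. As $J_t$ is bounded, iterating (8) gives $J_0\le(1-\delta)a_{t^*}\Phi(\alpha)$. Hence $\Phi(\alpha)\le0$ implies $\Pi^*=\alpha\pi_L^*$.

**Sufficiency.** Let $\Phi(\alpha)>0$. We construct masses with $a_t=1$ and scale them down afterward. Choose $T>t^*$ so large that the first $T$ terms of $\Phi$ have a positive sum and $k_Td_H^*\le\pi_H^*$.

For $t\ge T$, set $h_t=1$, $m_t=0$ and $d_t^H=d_H^*$. Then $X_T=\pi_H^*$ and $J_T\ge0$. For $t=T-1,\dots,0$, set
$$h_t=X_{t+1}/\pi_H^*,\qquad m_t=(1-h_t)/(1-\hat p),$$
and choose workloads that attain $G(k_t)$ and $P(k_t)$.

Now (8) holds with equality for $t<T$. Thus $J_0>0$, and the sign pattern of $P(k_t)$ gives $J_t\ge0$ for all $t\le T$.

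We check that $0\le h_t\le h_{t+1}\le1$. For $t<T$, write $f_t:=F(d_t^H)$ and $g_t:=[F(d_t^P)+\hat pd_t^P-\pi_H^*]/(1-\hat p)$. Both are nondecreasing in $t$, since the shadow cost $k_t$ falls. Moreover $0\le f_t\le\pi_H^*$ and $g_t\le\pi_H^*$. We have
$$X_t=(1-\delta)[h_tf_t+(1-h_t)g_t]+\delta\pi_H^*h_t.$$
For $h_t\in[0,1]$, the right side is nondecreasing in $f_t$ and $g_t$. It is also nondecreasing in $h_t$, because $\delta\ge1/2$. Backward induction from $h_{T-1}=1$ now gives $0\le J_t\le X_t\le X_{t+1}\le\pi_H^*$, as required.

Multiply $h_t$ and $m_t$ by a small $\varepsilon>0$, and put all remaining efficient agents in the $L$-tier at workload $d_L^*$. Then $R<(1-\delta)c_0$, so $B_t=0$ for $t\ge1$. The plan satisfies (NR) and earns $\alpha\pi_L^*+\varepsilon J_0>\alpha\pi_L^*$.

**The threshold.** By (7), any feasible plan that beats exclusion has $X_0>k_0Y_0$ and $X_{t+1}\ge\pi_H^*h_t$. After scaling, the same masses and workloads beat exclusion at every prior $\alpha'$ with $X_0>\frac{\alpha'}{1-\alpha'}Y_0$. So the relevant priors form an open interval $(0,\alpha^*)$.

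The choice $h_t=1$, $m_t=0$, $d_t^H=d_H^*$ gives $\alpha^*\ge\pi_H^*/(\pi_H^*+d_H^*)=\pi_H^*/\pi_L(q_H^*)$. The inequality $\tilde S_t\le K_0r_t$, with $K_0$ as in Appendix A.3, gives $\alpha^*\le\bar p<1$. The last statement of the theorem follows from $V(\alpha)\le\Pi^N\le\Pi^*$. ∎

**Proof of (1).** Retain the mass $(1-\alpha)(1-\delta^n)$ of inefficient agents. Keep them in the pool before date $n$ and in the $H$-tier from then on. Use workload $d_H^*$ in those tiers and $d_L^*$ in the $L$-tier.

Then $R=(1-\delta^n)d_H^*$ and $c_t\ge d_H^*$. Hence $B_t\le R$ for all $t$, and $B_t=0$ for $t\ge n$. For $t\le n$,
$$\Pi_t-\alpha\pi_L^*\ge(1-\delta^n)\,[\delta^n(1-\alpha)\pi_H^*-\alpha d_H^*].$$
The plan satisfies (NR) whenever the right side is nonnegative, since the later constraints hold with equality. As $\delta\to1$, choose $n$ so that $\delta^n$ approaches the maximizer of the right side. ∎

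## B Continuation Equilibrium After the Principal Reneges

We prove Lemma 1 by a self-generation argument in the spirit of Abreu, Pearce and Stacchetti (1990). After a deviation, we adjust the efficient type's continuation rent so that he ranks messages exactly as the inefficient type does. The principal then learns nothing unless she drives the inefficient type away.

### B.1 Varying the Rent at a Fixed Profit

Let $\Delta:=(1-\delta)\bar d/\delta$.

**Claim 2.** *There is $\bar\delta\in(1/2,1)$ such that the following holds for $\delta\ge\bar\delta$. For each $p\in(0,\hat p]$ there is $\bar u(p)\ge d_H^*$ such that every $u\in[\bar u(p)-\Delta,\bar u(p)]$ is the payoff of $L$ in a self-enforcing one-agent scheme that starts from label $p$, gives $H$ zero, and gives the principal exactly $\pi_H^*$.*

*Proof.* Let $p_1:=\hat p/2$. We treat four cases.

*Label $p_1$.* Fix an integer $n$ with $n\min\{d_H^*,\bar d-d_H^*\}>\bar d$. Offer $(q,C_H(q))$ for $n$ periods. With probability $\lambda$, announced by the last of these outputs, start the scheme of Claim 1. Otherwise pool forever.

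Let $\gamma'\ge\gamma$ be the principal's gain from that scheme, and choose $\lambda$ so that
$$\delta^n\lambda\gamma'=(1-\delta^n)[\pi_H^*-\pi_H(q)].$$
For $\delta$ near $1$, we have $\lambda\le1$ for every $q$. Her initial profit is $\pi_H^*$, and her continuation profit is no smaller during the first $n$ periods.

Type $L$ receives $d_H^*+(1-\delta^n)[\Delta C(q)-d_H^*]$. For $\delta$ near $1$, varying $q$ covers $[d_H^*-\Delta,d_H^*+\Delta]$.

*Label $\hat p$.* Pool for one period, and let the output randomize between pooling forever and exclusion. Both earn $\pi_H^*$. This gives $L$ any payoff in $[(1-\delta)d_H^*,d_H^*]$, an interval that contains $[d_H^*-\Delta,d_H^*]$ for $\delta$ near $1$.

*Labels in $(p_1,\hat p)$.* Let $u\in[d_H^*-\Delta,d_H^*]$. The first mechanism takes a report, splits the belief into $p_1$ and $\hat p$, and begins the corresponding scheme with rent $u$. Neither scheme needs a message in its first period, so no time is lost. Both types are indifferent between reports.

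*Labels in $(0,p_1)$.* Let $u\in[d_H^*,d_H^*+\Delta]$. Split the belief into $p_1$, followed by the scheme with rent $u$, and $0$, followed by pooling. A report of $L$ always leads to $p_1$. It is optimal for $L$ because $u\ge d_H^*$, and $H$ is indifferent.

All the conditions on $\delta$ depend only on the payoff functions. ∎

### B.2 The Response to a Deviation

Suppose that the principal deviates to an arbitrary mechanism when the labels are $(p_i)$. From now on, agents ignore all earlier private signals.

An *action* is a message or quitting. Given a distribution of the others' actions, call an action *$\theta$-best* if it maximizes the expected current payoff of type $\theta$. An agent with label in $(0,\hat p]$ has finitely many *options*.

- **Pool on a message.** Both types send it, and his label is unchanged. This option is available if the message is $H$-best.
- **Separate with an action.** Type $H$ quits, type $L$ takes the action, and staying leads to label $1$. This option is available if quitting is $H$-best and the action is $L$-best.

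For an agent with label $0$ or $1$, the options are his actions. The available ones are the $H$-best or the $L$-best actions, respectively, and his label does not change.

By (S1), independent lotteries over options induce independent distributions over actions. Against any such distribution, some option is available, and each option is available on a closed set. Kakutani's theorem therefore gives lotteries supported on available options. The set of these fixed points has a closed graph in the mechanism's parameters, so a measurable selection exists.

Each agent's sunspot selects his option according to his lottery. With one agent, we simply fix an available option. Since sunspots and exits become public, the labels above are the posterior beliefs at the end of the period, and types remain independent.

From the next period, play follows a product of one-agent schemes. An agent who pooled and was assigned quantity $q$ enters the scheme of Claim 2 with rent
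$$u=\bar u(p_i)-\frac{1-\delta}{\delta}\,\Delta C(q).$$
Agents with label $0$ or $1$ receive the fallback. This product is again self-enforcing, and further deviations are treated in the same way.

### B.3 Equilibrium Verification

**The agents.** Under a pooling option, $H$ has continuation payoff zero and acts optimally. Any message gives $L$ the payoff
$$\mathbb E\big[(1-\delta)(x-C_L(q))+\delta u\big]=(1-\delta)\,\mathbb E[x-C_H(q)]+\delta\bar u(p_i).$$
An $H$-best message is therefore optimal for him too, and better than quitting.

Under a separating option, both types have continuation payoff zero, so maximizing the current payoff is optimal. The same holds for $H$ at label $0$ and for $L$ at label $1$. Subsequent play is optimal by (S2).

**The principal.** Under a pooling option, or at label $0$, an agent stays only if $\mathbb E[x-C_H(q)]\ge0$. Her expected current profit from him is then at most $\pi_H^*$, and so is her continuation profit.

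Under a separating option, or at label $1$, only $L$ stays, and he does so only if $\mathbb E[x-C_L(q)]\ge0$. She then earns at most $p_i\pi_L^*$ from him in total.

Any one-shot deviation thus yields at most $\sum_iV(p_i)$, which is unprofitable by (S3). Her prescribed continuation profits are nonnegative. By induction, her expected discounted profit over any finite horizon, under any strategy, is at most her prescribed profit. Hence no deviation is profitable. ∎
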